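\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bb}{\mathbf b}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\pl}{\mathrm{pl}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fil}{fill}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\gap}{gap}

\title{Corner and finite-size corrections to the number\\ of critical percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

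\begin{abstract}
How many clusters of critical percolation does a large polygon meet? For site percolation on the triangular lattice, we show that the expected number is a linear function of the size plus a logarithmic correction, whose coefficient is an explicit function of the angles. This proves a formula predicted by Kov\'acs, Igl\'oi and Cardy. For a line segment the coefficient is $5\sqrt3/(32\pi)$, which settles a case left open by van den Berg and Conijn. We also prove the prediction of Kleban and Ziff that the excess number of clusters on a cylinder is $5\sqrt3/24$.

The proof turns the cluster count into a heat trace, using a bridge decomposition and an integration over scales adapted from the work of Berestycki and Wong on Weyl's law in Liouville quantum gravity. It requires the constant of proportionality between filled percolation clusters and filled Brownian loops, which we show to be $5\sqrt3/(8\pi)$.
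\end{abstract}

\tableofcontents

\section{Problem setting and results}

\subsection{Counting clusters}

Let $\T=\Z+e^{i\pi/3}\Z$ be the triangular lattice, and identify each site with the closed hexagon of the dual lattice centred there. Colour the hexagons blue or yellow, independently and with probability $1/2$ each. A \textbf{cluster} is a connected component of the union of the hexagons of one colour. Almost surely all clusters are bounded.

Let $\Gamma$ be a finite union of line segments, called edges, whose endpoints lie in $\T$ and which meet only at endpoints. The edges at a vertex $v$ cut a small disc around $v$ into sectors. We write $\mathcal A(\Gamma)$ for the list of the angles of all these sectors, over all vertices. Thus a free endpoint contributes the angle $2\pi$, and a corner of a polygon contributes two angles $\alpha$ and $2\pi-\alpha$. We are interested in
\[
N(\Gamma):=\E\,\#\{\text{blue clusters that meet }\Gamma\}.
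\]
When $\Gamma$ is dilated by a large integer $L$, the count is dominated by small clusters and grows linearly, with a slope that depends on the lattice. Kov\'acs, Igl\'oi and Cardy \cite{KIC} predicted that the next term is universal. Our main result confirms their formula.

\begin{theo}\label{T:corner}
There is a constant $a(\Gamma)$ such that, as $L\to\infty$ along the integers,
\begin{equation}\label{eq:corner}
N(L\Gamma)=a(\Gamma)L-\frac{5\sqrt3}{96\pi}\sum_{\alpha\in\mathcal A(\Gamma)}\Big(\frac\pi\alpha-\frac\alpha\pi\Big)\log L+o(\log L).
\end{equation}
In particular, the expected number of blue clusters meeting $[0,L]$ is
\[
aL+\frac{5\sqrt3}{32\pi}\log L+o(\log L).
\]
\end{theo}

For the boundary of a rectangle, the coefficient of $\log L$ is $-5\sqrt3/(36\pi)$.

The second result concerns periodic boundary conditions. Fix $\xi\in\T\setminus\{0\}$ and consider percolation on the cylinder $\T/(L\xi\Z)$, of circumference $L|\xi|$. If $C_0$ is the cluster of the origin, the number of blue clusters per unit area is
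\[
n_L:=\E\big[1_{\{0\text{ is blue}\}}/\area(C_0)\big].
\]
Let $n_\infty$ be the same quantity in the plane. Ziff, Finch and Adamchik \cite{ZFA} found numerically that periodic systems carry a universal \textbf{excess number} of clusters. Its value on the cylinder was predicted by Kleban and Ziff \cite{KZ}.

\begin{theo}\label{T:cyl}
For every $\xi\in\T\setminus\{0\}$,
\[
\lim_{L\to\infty}(L|\xi|)^2\,(n_L-n_\infty)=\frac{5\sqrt3}{24}.
\]
\end{theo}

\subsection{Conjectures and questions}

\paragraph{The constant term.} Our proof uses convergence to the scaling limit without a rate, and so gives only $o(\log L)$ in \eqref{eq:corner}. We expect more.

\begin{conjecture}
The error term in \eqref{eq:corner} converges to a finite limit.
\end{conjecture}

\paragraph{Tori.} Kleban and Ziff also predict the excess number on a torus as a function of its shape. We treat the cylinder by mapping it to the punctured plane, and this step has no analogue on a torus.

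\paragraph{Other cluster weights.} A version of \eqref{eq:corner} is predicted for critical Fortuin--Kasteleyn clusters \cite{KEWI}. The comparison with Brownian loops below relies on independence, so that problem needs a different argument.

\subsection{Cluster boundaries and Brownian loops}

Both theorems come from a statement about the scaling limit. Let $\nu^\delta$ be the expected counting measure of the outer boundaries of the blue clusters on $\delta\T$. By the work of Smirnov \cite{Smi} and Camia and Newman \cite{CN06}, $\nu^\delta$ converges as $\delta\to0$ to a measure $\nu$ on loops. Let
\begin{equation}\label{eq:loop}
\mu:=\int_\C dx\int_0^\infty\frac{du}{2\pi u^2}\,\mathbf P^u_{x\to x}
\end{equation}
be the \textbf{Brownian loop measure} \cite{LW}, where $\mathbf P^u_{x\to x}$ is the law of a standard planar Brownian bridge $\bb$ of duration $u$ from $x$ to $x$. The filling $\fil(\ell)$ of a loop $\ell$ is the complement of the unbounded component of $\C\setminus\ell$. Werner \cite{Wer08} proved that
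\begin{equation}\label{eq:werner}
\nu(\fil(\ell)\in\cdot\,)=\lambda\,\mu(\fil(\ell)\in\cdot\,)
\end{equation}
for some $\lambda\in(0,\infty)$. His proof is a uniqueness argument and does not give the value of $\lambda$.

\begin{theo}\label{T:const}
The constant in \eqref{eq:werner} is $\lambda=\dfrac{5\sqrt3}{8\pi}$.
\end{theo}

\subsection{Previous work and the present approach}

\paragraph{Predictions from conformal field theory.} The expected number of clusters is the derivative at $Q=1$ of the logarithm of the partition function of the $Q$-state Potts model. That logarithm is expected to contain universal terms proportional to the central charge $c(Q)$, both at corners \cite{CP} and on cylinders \cite{BCN,Aff}. The predictions in \cite{KIC,KZ} follow by differentiation, with $c'(1)=5\sqrt3/(4\pi)$. In this language Theorem \ref{T:const} says that $\lambda=c'(1)/2$. Our proofs make no use of the Potts model.

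\paragraph{Existing rigorous results.} The closest work is that of van den Berg and Conijn \cite{BC}. For percolation in a \emph{half-plane} they proved Cardy's prediction \cite{Car} that a boundary segment of length $L$ meets $a'L+\frac{\sqrt3}{4\pi}\log L+o(\log L)$ blue clusters on average. They used the formula of Hongler and Smirnov \cite{HoS} for the expected number of clusters crossing a conformal rectangle. For a segment in the full plane they obtained only an upper bound on the coefficient of the logarithm. The difficulty is that a cluster can pass through the segment many times, so the count is not a crossing number of a simply connected domain. To our knowledge, neither the full-plane coefficient nor Theorem \ref{T:cyl} has been proved before.

On the continuum side, the link between Brownian loops, heat traces and central charge is well known; see \cite{LSW,LW,APPS}. Loop intensities of conformal loop ensembles are studied in \cite{SSW,ACSW}. It may be possible to extract $\lambda$ from the Liouville quantum gravity methods of \cite{ACSW}; we give a direct derivation.

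\paragraph{Main idea.} To prove Weyl's law in Liouville quantum gravity, Berestycki and Wong \cite{BW} write a transform of the heat trace as an integral over a root, a duration and a Brownian bridge. The size of the bridge that matters to them, its Liouville clock, has an intractable law. After rescaling, however, the unknown part is a multiplicative factor. It only shifts an integral over logarithmic scales, and so it drops out of the limit.

We use this mechanism in the opposite direction, to pass from a count to a heat trace. After the linear term has been removed exactly, $N(L\Gamma)$ becomes a sum over dyadic scales of the mean of a dilation invariant function of one cluster. By \eqref{eq:werner}, each scale contributes an integral over Brownian loops of a given \emph{diameter}. We cannot compute this integral directly, and a cluster has no duration. But the ratio of the diameter to the square root of the duration is a multiplicative factor of the above kind. It drops out (Lemma \ref{lem:main}), and what remains is Kac's corner term in the heat trace. The drifted Brownian motion of \cite{BW} is replaced here by a deterministic drift, which makes the identity exact.

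A separate argument is needed to find $\lambda$. We explore a percolation interface for a short time. The conditional expectation of the number of clusters meeting a distant set is a martingale. It has a bulk part, proportional to $\lambda$, and a boundary part, which we compute from \cite{HoS}. The drift of each part is a multiple of the same Schwarzian derivative, and the two drifts must cancel.

\subsection{Outline of the paper}

Section \ref{S:prelim} states the published results that we use and proves the main lemma. Section \ref{S:corner} proves Theorem \ref{T:corner} and Section \ref{S:cylproof} proves Theorem \ref{T:cyl}, both in terms of $\lambda$. The constant is evaluated, independently of those proofs, in Section \ref{S:const}. Appendix \ref{app} transfers the scaling limit from the plane to the cylinder.

\paragraph{Notation.} An \emph{interface} is a path of hexagon edges with blue on one side and yellow on the other. Loops carry the uniform distance modulo reparametrisation. The upper half-plane is $\HH$, and $\mathsf Sh=h'''/h'-\frac32(h''/h')^2$ is the Schwarzian derivative. Positive constants $c,c'$ may change from line to line and do not depend on the mesh $\delta$.

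\section{Preliminaries}\label{S:prelim}

\subsection{Estimates for percolation}

We use the following standard consequences of the RSW and BK inequalities and of the value $2$ of the half-plane three-arm exponent; see \cite{Wer09}. They hold uniformly for small $\delta$. The first two also hold in subdomains and, locally, on cylinders.

\begin{itemize}
\item[(E1)] For fixed $R,\varepsilon>0$, the number of clusters of diameter at least $\varepsilon$ that meet a ball of radius $R$ has bounded moments of all orders.
\item[(E2)] In an annulus of radii $\rho$ and $r\ge2\rho$, the expected number of disjoint crossings by interfaces is at most $c'(\rho/r)^c$. The same bound holds for the probability of a monochromatic crossing.
\item[(E3)] Consider percolation in a fixed equilateral triangle, and fix $\varepsilon>0$. With probability tending to $1$ as $\rho\to0$, every cluster of diameter at least $\varepsilon$ that comes within distance $\rho$ of a side touches that side.
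\end{itemize}

We also need the formula of Hongler and Smirnov \cite{HoS}, in the form used in \cite{BC}. Let $P$ be a polygon with two disjoint boundary arcs, which a conformal map $P\to\HH$ sends to $[u,v]\subset(0,\infty)$ and $(-\infty,0]$. Put $\eta=1-u/v$. The expected number of blue clusters of $P$ touching both arcs converges, as $\delta\to0$, to
\begin{equation}\label{eq:HS}
\frac{\sqrt3}{4\pi}\log\frac vu+r(\eta),\qquad
r(\eta)=\Pi(\eta)-\frac{\sqrt3}{4\pi}\,\eta\;{}_3F_2\big(1,1,\tfrac43;\tfrac53,2;\eta\big),
\end{equation}
where $\Pi$ is Cardy's crossing probability. About $r$ we only use that it has a finite limit as $\eta\to1$.

\subsection{Scaling limits}

The next two statements are due to Smirnov \cite{Smi} and Camia and Newman \cite{CN06,CN07}. Each loop is marked with the colour on its inner side.

\begin{itemize}
\item[(S1)] The collection of interface loops converges in law, in the plane and in Jordan domains with a monochromatic boundary. The limit, nested $\mathrm{CLE}_6$, is conformally invariant.
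\item[(S2)] Let $D$ be a triangle whose boundary is split at two vertices into a blue and a yellow arc. The interface between these vertices and the collection of loops converge jointly in law. The limiting interface $\gamma$ is a chordal $\mathrm{SLE}_6$. Given $\gamma$, the loops form independent copies of the limit in (S1) in the components of $D\setminus\gamma$, with a blue or yellow boundary according to the side of $\gamma$.
\end{itemize}

By (S1) and (E1), $\nu^\delta[F]\to\nu[F]$ whenever $F$ is bounded, $\nu$-a.e.\ continuous, and supported on loops that lie in a fixed ball and have diameter bounded below. The measure $\nu$ is $\sigma$-finite and invariant under similarities.

\subsection{Brownian loops and the heat trace}

The Brownian loop measure is defined on any Riemann surface and is conformally invariant \cite{LW,Wer08,APPS}. For a bounded open set $U\subset\C$, the Dirichlet heat trace of $\frac12\Delta$ has the bridge decomposition
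\[
Z_U(u)=\int_\C\frac{dx}{2\pi u}\,\mathbf P^u_{x\to x}(\bb\subset U).
\]
Suppose that $\partial U$ is a finite union of segments. Then, as $u\to0$,
\begin{equation}\label{eq:kac}
Z_U(u)=\frac{\area(U)}{2\pi u}-\frac{b(U)}{\sqrt u}+\frac1{24}\sum_\alpha\Big(\frac\pi\alpha-\frac\alpha\pi\Big)+o(1),
\end{equation}
where $b(U)$ is a constant and $\alpha\in(0,2\pi]$ runs over the angles of the sectors of $U$ at the vertices of $\partial U$ \cite{Kac,BS}.

Let $(K_t)$ be a Loewner chain in $\HH$, with half-plane capacity $2t$, uniformising maps $g_t$ and continuous driving function $W_t$. Let $K$ be a hull at positive distance from $K_t$, and let $h_t:\HH\setminus g_t(K)\to\HH$ be the conformal map with $h_t(z)-z\to0$ at infinity. We recall from \cite[Sections 5 and 7]{LSW} and \cite{LW} that
\begin{align}
\mu\big(\ell\subset\HH,\ \ell\text{ meets }K\text{ and }K_t\big)&=-\frac13\int_0^t\mathsf Sh_s(W_s)\,ds,\label{eq:schw}\\
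(\partial_th_t')(W_t)&=\frac{h_t''(W_t)^2}{2h_t'(W_t)}-\frac43h_t'''(W_t).\label{eq:dh}
\end{align}

\subsection{Main lemma}

Call a measurable function $f$ on loops \emph{conical} if it is bounded, invariant under dilations about the origin, and vanishes unless $\ell\subset B(0,M\diam\ell)$, for some fixed $M$. Set
\[
\beta(f):=\frac1\pi\int_\C\mathbf E^1_{0\to0}[f(y+\bb)]\,dy .
\]
The integral converges absolutely, since $\diam\bb$ has a finite second moment. A \emph{size} is a positive, translation invariant, measurable function $S$ on loops with $S(r\ell)=rS(\ell)$ for $r>0$. The following is our counterpart of the main lemma of \cite{BW}.

\begin{lem}\label{lem:main}
Let $f$ be conical, let $S$ be any size, and suppose $\int_0^\infty|\mathcal I(s)|\,ds/s<\infty$. Then
\begin{equation}\label{eq:main1}
\mu\big[f\cdot\mathcal I(S)\big]=\beta(f)\int_0^\infty\mathcal I(s)\frac{ds}s .
\end{equation}
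Moreover, for every $u>0$,
\begin{equation}\label{eq:main2}
\int_\C\frac{dx}{2\pi u}\,\mathbf E^u_{x\to x}[f(\bb)]=\frac{\beta(f)}2 .
\end{equation}
\end{lem}

\begin{proof}
A bridge of duration $u$ rooted at $x=\sqrt u\,y$ has the law of $\sqrt u(y+\bb)$ under $\mathbf P^1_{0\to0}$. Since $dx=u\,dy$ and $f$ is dilation invariant, this gives \eqref{eq:main2}. It also gives
\[
\mu[f\cdot\mathcal I(S)]=\int_\C dy\ \mathbf E^1_{0\to0}\Big[f(y+\bb)\int_0^\infty\frac{du}{2\pi u}\,\mathcal I\big(\sqrt u\,S(\bb)\big)\Big].
\]
The inner integral equals $\frac1\pi\int_0^\infty\mathcal I(s)\,ds/s$, whatever the value of $S(\bb)$. The same computation with $|f|$ and $|\mathcal I|$ justifies the use of Fubini's theorem.
\end{proof}

\section{The corner formula and heat trace asymptotics}\label{S:corner}

The proof of Theorem \ref{T:corner} has three steps. We split the indicator of meeting $\Gamma$ into edge terms and conical vertex terms. We sum this identity over clusters. We then integrate the same identity over Brownian bridges. First we illustrate the main lemma on a simpler count.

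\begin{prop}
Under $\nu$, the number per unit area of loops whose filling has area at least $A$ is $\lambda/(10A)=\sqrt3/(16\pi A)$.
\end{prop}

\begin{proof}
By translation invariance this number is $\nu[f\cdot\mathcal I(S)]$, where $f=1_{\{0\in\fil(\ell)\}}$, $S=\area(\fil(\ell))^{1/2}$ and $\mathcal I(s)=s^{-2}1_{\{s^2\ge A\}}$. A filled bridge of duration one has mean area $\pi/5$ \cite{GT}, so $\beta(f)=1/5$. Now apply \eqref{eq:werner}, \eqref{eq:main1} and Theorem \ref{T:const}.
\end{proof}

This is $3/2$ times the constant of Cardy and Ziff \cite{CZ} for the area enclosed by lattice hulls. The two differ because the filling of a limiting loop includes the fjords that close in the limit.

\subsection{Pre-processing: edge terms and vertex terms}

Let $C$ be a compact connected set. For an edge $e$, identify the line containing $e$ isometrically with $\R$, so that $e=[0,|e|]$. If $C$ meets this line, let $m_-\le m_+$ be the extreme points of the intersection and put
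\[
w_e(C):=\tfrac12\,1_{\{0<m_-\le|e|\}}+\tfrac12\,1_{\{0\le m_+<|e|\}}.
\]
Otherwise put $w_e(C)=0$. This definition does not depend on the orientation of $e$. The weight $w_e$ is additive under subdivision of $e$, and it vanishes unless $C$ meets $e$.

For a vertex $v$, let $r_1,\dots,r_k$ be the closed rays from the origin in the directions of the edges leaving $v$. Put
\[
f_v(C):=1_{\{C\text{ meets }\bigcup_ir_i\}}-\sum_{i=1}^k\Big(1_{\{C\text{ meets }r_i\}}-\tfrac12\,1_{\{C\text{ meets both }r_i\text{ and }-r_i\}}\Big).
\]

\begin{lem}\label{lem:split}
Each $f_v$ is conical, depends only on the filling, and is $\nu$-a.e.\ continuous. There is $d>0$, depending on $\Gamma$, such that
\begin{equation}\label{eq:split}
1_{\{C\text{ meets }\Gamma\}}=\sum_ew_e(C)+\sum_vf_v(C-v)\qquad\text{whenever }\diam C<d.
\end{equation}
\end{lem}

\begin{proof}
If $f_v(C)\ne0$, then $C$ meets two distinct rays among the $\pm r_i$. This forces $C\subset B(0,M\diam C)$, with $M$ depending on the angles. So $f_v$ is conical. A ray is connected and unbounded, so it meets $C$ if and only if it meets the filling of $C$.

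For continuity it suffices to consider the event that a loop $\ell$ meets $[0,\infty)$. Suppose that $0$ is not a local extreme value of $\operatorname{Im}\ell$, and that the origin is not the rightmost point of $\ell\cap\R$. Then either $\ell$ misses the closed ray, or it passes from one side to the other near a point of the open ray. Both properties persist under small perturbations. A continuous function has only countably many local extreme values, so for every $\ell$ our two assumptions hold for $\ell+x$ for Lebesgue-a.e.\ $x$. By translation invariance and Tonelli's theorem, they hold $\nu$-a.e.

To prove \eqref{eq:split}, choose $\rho$ so that the balls $B(v,2\rho)$ are disjoint and each meets only the edges at its centre. Take $d<\rho/(M+1)$, with $M$ valid for all vertices.

Suppose that $C$ meets $B(v,\rho)$. Then only the terms belonging to $v$ and its edges can be non-zero. For the edge $e$ in direction $r_i$, with $v$ at coordinate $0$,
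\[
w_e(C)=\tfrac12\,1_{\{m_->0\}}+\tfrac12\,1_{\{m_+\ge0\}}=1_{\{m_+\ge0\}}-\tfrac12\,1_{\{m_-\le0\le m_+\}}.
\]
This is the $i$th summand in the definition of $f_v(C-v)$, so \eqref{eq:split} holds.

Suppose that $C$ meets none of the balls $B(v,\rho)$. Then all vertex terms vanish. If $d$ is small enough, $C$ meets at most one edge $e$. In that case both $m_-$ and $m_+$ are interior to $e$, so $w_e(C)=1$.
\end{proof}

\subsection{Part I: summing over clusters}

\begin{lem}\label{lem:perc}
We have $N(L\Gamma)=a(\Gamma)L+\lambda\sum_v\beta(f_v)\log L+o(\log L)$.
\end{lem}

\begin{proof}
By scaling, \eqref{eq:split} holds for $L\Gamma$ and sets of diameter less than $dL$, with the same functions $f_v$. By (E1), the expected number of larger clusters meeting $L\Gamma$ is $O(1)$. Sum over blue clusters $C$, and translate each vertex $Lv\in\T$ to the origin. This gives
\[
N(L\Gamma)=\sum_e\E\sum_Cw_{Le}(C)+\sum_v\E\sum_Cf_v(C)1_{\{\diam C<dL\}}+O(1).
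\]
The segment $Le$ consists of $L$ translates of $e$ by lattice vectors. By additivity, the first sum is exactly $a(\Gamma)L$, where $a(\Gamma):=\sum_e\E\sum_Cw_e(C)<\infty$.

A cluster and its outer boundary have the same filling. Rescaling by $\delta=2^{-j}$, we therefore get
\[
\E\sum_Cf_v(C)1_{\{2^j\le\diam C<2^{j+1}\}}=\nu^{\delta}\big[f_v1_{\{1\le\diam<2\}}\big].
\]
The integrand is supported on loops in $B(0,2M)$. It is $\nu$-a.e.\ continuous by Lemma \ref{lem:split} and the scale invariance of $\nu$. So by \eqref{eq:werner} and \eqref{eq:main1}, the right-hand side converges as $j\to\infty$ to
\[
\lambda\,\mu\big[f_v1_{\{1\le\diam<2\}}\big]=\lambda\beta(f_v)\log2 .
\]
There are $\log_2L+O(1)$ complete dyadic blocks of diameters below $dL$, and the last, incomplete block contributes $O(1)$ by (E1). Summing over $j$ proves the lemma.
\end{proof}

\subsection{Part II: integrating over bridges}

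\begin{lem}\label{lem:heat}
We have $\sum_v\beta(f_v)=-\frac1{12}\sum_{\alpha\in\mathcal A(\Gamma)}(\pi/\alpha-\alpha/\pi)$.
\end{lem}

\begin{proof}
We expand
\[
H(u):=\int_\C\frac{dx}{2\pi u}\,\mathbf P^u_{x\to x}(\bb\text{ meets }\Gamma)
\]
in two ways as $u\to0$. Since $\diam\bb/\sqrt u$ has Gaussian tails, bridges whose diameter exceeds a fixed constant contribute $o(1)$ to each integral below.

First apply \eqref{eq:split}. For a fixed set $C$, the integral $\int w_e(x+C)\,dx$ equals $|e|$ times the width of $C$ in the direction normal to $e$. So the edge terms give an exact multiple of $u^{-1/2}$. By \eqref{eq:main2},
\[
H(u)=b_1u^{-1/2}+\tfrac12\sum_v\beta(f_v)+o(1)
\]
for a constant $b_1$. Next, let $U$ be an open square containing $\Gamma$. Then $H(u)=Z_U(u)-Z_{U\setminus\Gamma}(u)+o(1)$. In \eqref{eq:kac} the area terms and the corners of $U$ cancel, which leaves
\[
H(u)=b_2u^{-1/2}-\frac1{24}\sum_{\alpha\in\mathcal A(\Gamma)}\Big(\frac\pi\alpha-\frac\alpha\pi\Big)+o(1).
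\]
Hence $b_1=b_2$ and the constant terms agree.
\end{proof}

\subsection{Proof of Theorem \ref{T:corner}}

By Lemmas \ref{lem:perc} and \ref{lem:heat}, the coefficient of $\log L$ is $-\frac\lambda{12}\sum_\alpha(\pi/\alpha-\alpha/\pi)$. Theorem \ref{T:const} gives $\lambda/12=5\sqrt3/(96\pi)$. A segment has two angles equal to $2\pi$, so in that case the sum is $-3$. \qed

\section{The excess number and the constant}

\subsection{Proof of Theorem \ref{T:cyl}}\label{S:cylproof}

Divide the lattice by the complex number $L\xi$, so that the cylinder becomes $\C/\Z$. Shift it by an independent vector, uniform in a fundamental cell, so that its law is invariant under all translations. For a translation invariant set $\mathcal B$ of loops, define
\begin{align*}
d^L_\cyl(\mathcal B)&:=\tfrac12\,\E\,\#\{\text{interface loops }\ell\in\mathcal B\text{ in }\C/\Z:\ \max\operatorname{Im}\ell\in[0,1)\},\\
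d^L_\pl(\mathcal B)&:=\tfrac12\,\E\,\#\{\text{interface loops }\ell\in\mathcal B\text{ in }\C:\ \max\operatorname{Re}\ell,\ \max\operatorname{Im}\ell\in[0,1)\}.
\end{align*}
On the cylinder, each cluster has exactly one boundary loop that separates it from the upper end, and each loop arises in this way from exactly one cluster. In the plane the same is true of outer boundaries. By colour symmetry and translation invariance, the total masses of $d^L_\cyl$ and $d^L_\pl$ are therefore $(L|\xi|)^2n_L$ and $(L|\xi|)^2n_\infty$.

\subsubsection*{Step 1: cancelling the small loops}

For a planar loop, put $\gap(\ell):=\min_{k\in\Z\setminus\{0\}}\operatorname{dist}(\ell,\ell+k)$. For a contractible loop on the cylinder, use the gap of a lift. For a non-contractible loop, set $\gap(\ell)=0$. The gap is a continuous function of the loop.

Fix $\rho\in(0,1/4)$ and let $L$ be large. Projection is a bijection from simple planar lattice loops with gap greater than $\rho$, taken modulo $\Z$, to such loops on the cylinder. It preserves the number $m$ of hexagons adjacent to the loop, and hence the probability $2^{1-m}$ that the loop is an interface. These loops therefore cancel exactly:
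\begin{equation}\label{eq:cancel}
(L|\xi|)^2(n_L-n_\infty)=d^L_\cyl(\gap\le\rho)-d^L_\pl(\gap\le\rho).
\end{equation}

\subsubsection*{Step 2: passing to the limit}

The loops remaining in \eqref{eq:cancel} have diameter at least $1/2$. Those of diameter greater than $R$ are negligible as $R\to\infty$, uniformly in $L$. Indeed, in the plane their density is $O(R^{-2})$, by (E1) at each dyadic scale. On the cylinder they require a monochromatic path of height of order $R$, which is exponentially unlikely by RSW; we then use (E1) and Cauchy--Schwarz.

By (S1), (E1) and Proposition \ref{P:cyl}, both terms on the right of \eqref{eq:cancel} converge for all but countably many $\rho$. Write $d_\cyl$ and $d_\pl$ for the densities of the limiting loop ensembles. The left side does not depend on $\rho$, so letting $\rho\to0$ gives
\begin{equation}\label{eq:limcyl}
\lim_{L\to\infty}(L|\xi|)^2(n_L-n_\infty)=d_\cyl(\gap=0)-d_\pl(\gap=0).
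\end{equation}

\subsubsection*{Step 3: replacing clusters by Brownian loops}

A planar loop cannot lie in a bounded complementary component of one of its translates. So $\ell$ meets $\ell+k$ if and only if their fillings meet. In the plane, the event $\{\gap=0\}$ thus depends only on the filling.

On the cylinder, $\gap(\ell)=0$ if and only if $\ell$ separates the two ends. Indeed, if the gap is zero, the trace of $\ell$ contains a closed curve with non-zero winding. If it is positive, the projection is injective on a Jordan neighbourhood of the filled lift, so $\ell$ lies in an embedded disc. Under $\varphi(z)=e^{-2\pi iz}$, Proposition \ref{P:cyl} therefore gives
\[
d_\cyl(\gap=0)=\nu\big(0\in\fil(\ell),\ 1\le\max|\ell|<e^{2\pi}\big).
\]

Both terms in \eqref{eq:limcyl} are now $\nu$-masses of events that depend only on the filling. By \eqref{eq:werner} and conformal invariance of the Brownian loop measure, their difference is
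\[
\lambda\big(m_\cyl(\gap=0)-m_\pl(\gap=0)\big),
\]
where $m_\cyl$ and $m_\pl$ are the corresponding densities of the Brownian loop measures on $\C/\Z$ and $\C$.

The heat kernel of the cylinder on the diagonal is $\sum_{k\in\Z}(2\pi u)^{-1}e^{-k^2/2u}$, and the $k$th term corresponds to bridges with winding number $k$. The loops with $k=0$ are projections of planar loops, and they cancel $m_\pl(\gap=0)$. All other loops have zero gap. By translation invariance we may count them by their root instead of their highest point. The limit in \eqref{eq:limcyl} is thus
\[
\lambda\sum_{k\ne0}\int_0^\infty\frac{e^{-k^2/2u}}{2\pi u^2}\,du=\lambda\sum_{k\ne0}\frac1{\pi k^2}=\frac{\lambda\pi}3 .
\]
By Theorem \ref{T:const} this equals $5\sqrt3/24$. \qed

\subsection{Evaluating the constant: proof of Theorem \ref{T:const}}\label{S:const}

Let $D$ be the open triangle with vertices $0$, $1$ and $e^{i\pi/3}$. Put $Y=(0,1)$ and $A=\partial D\setminus Y$. Fix a conformal map $\psi:D\to\HH$ with $\psi(0)=0$ and $\psi(1)=\infty$, so that $\psi(Y)=(0,\infty)$. For a hull $K$ attached to $(-\infty,0)$, let $\Phi_K:\HH\setminus K\to\HH$ be conformal, with $\Phi_K(0)=0$ and $\Phi_K(z)/z\to1$ at infinity. Throughout, $\delta\to0$ along powers of $1/2$.

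\subsubsection*{Step 1: clusters attached to the boundary}

Call a Jordan polygon $P\subset D$ \emph{admissible} if it agrees with $D$ near $\overline Y$ and its boundary is a path in $\delta\T$ for all small $\delta$. Put $A_P=\partial P\setminus Y$, and write $\Phi_P$ for the map $\Phi_K$ with $K=\psi(D\setminus P)$. Percolation in $P$ uses the sites in the open set $P$. A cluster \emph{touches} a boundary arc if it contains a neighbour of a site on that arc.

Let $X^\delta(P)$ be the number of blue clusters of $D$ that touch $Y$, do not touch $A$, and contain or neighbour a site of $D\setminus P$.

\begin{lem}\label{lem:arch}
For admissible $P$, $\displaystyle\lim_{\delta\to0}\E X^\delta(P)=-\frac{\sqrt3}{8\pi}\log\Phi_P'(0)$.
\end{lem}

\begin{proof}
At each colour change $x$ in the bottom row of hexagons, an interface of $P$ starts. Follow it until it reaches the boundary again. Call it an \emph{arch} if it ends at another colour change of the bottom row. Otherwise it ends on $A_P$. Let $e_P(x)$ be the indicator of the second case.

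Arches are in bijection with the clusters of $P$, of either colour, that touch $Y$ but not $A_P$: an arch is the outer boundary of the cluster along its inner side. Such clusters of $P$ are also clusters of $D$, and $X^\delta(P)$ counts the additional blue ones that $D$ has. Each arch has two ends, so colour symmetry gives
\begin{equation}\label{eq:arch}
\E X^\delta(P)=\tfrac12\,\E\big[\#\text{arches of }D-\#\text{arches of }P\big]=\tfrac14\,\E\sum_x\big(e_P(x)-e_D(x)\big).
\end{equation}
A summand is non-zero only if the interface from $x$ reaches $D\setminus P$, which is at positive distance from $Y$. Let $J=[\rho,1-\rho]$. By (E2), we may restrict the sum to colour changes between hexagons touching $J$, at a cost of $O(\rho^c)$.

Let $M_P$ be the number of clusters of $P$, of either colour, that touch both $J$ and $A_P$. We claim that the restricted sum of $e_P(x)$ equals $(M_P-1)^+$. Each interface counted has such a cluster on each side, so $k\ge1$ interfaces give at least $k+1$ clusters. Conversely, these clusters are ordered from left to right along $Y$. For each one but the last, consider the interface that starts just to the right of its last hexagon in the bottom row. It starts between hexagons touching $J$. It is not an arch, because it would then enclose the cluster, which touches $A_P$. This proves the claim.

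If $M_P=0$, there is no blue path from $J$ to $A_P$ around the corner $0$, so a yellow path crosses an annulus around that corner with inner radius $2\rho$ and fixed outer radius. By (E2) this has probability $O(\rho^c)$. The same statements hold for $D$. Hence
\[
\E X^\delta(P)=\tfrac14(\E M_P-\E M_D)+O(\rho^c).
\]
Write $\psi(J)=[u,v]$. Applying \eqref{eq:HS} to both colours, the first term converges as $\delta\to0$ to
\[
\frac{\sqrt3}{8\pi}\log\frac{u\,\Phi_P(v)}{v\,\Phi_P(u)}+\frac12\,r\Big(1-\frac{\Phi_P(u)}{\Phi_P(v)}\Big)-\frac12\,r\Big(1-\frac uv\Big).
\]
Now let $\rho\to0$, so that $u\to0$ and $v\to\infty$. The last two terms cancel in the limit, and the first tends to the stated value.
\end{proof}

\subsubsection*{Step 2: the two intensities in the continuum}

Colour $Y$ yellow and $A$ blue. The loops that are blue on the inside are then the outer boundaries of the blue clusters not touching $A$. Let $(\gamma,\cL)$ be the image under $\psi$ of the limit, given by (S2), of the interface and of these loops. Thus $\gamma$ is an $\mathrm{SLE}_6$ in $\HH$ from $0$ to $\infty$. Call a loop of $\cL$ a \emph{bulk loop} if it is contained in $\HH$, and a \emph{boundary loop} otherwise.

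\begin{lem}\label{lem:two}
\begin{enumerate}
\item[(i)] The intensity of the bulk loops is $\nu$ restricted to loops in $\HH$.
\item[(ii)] Every boundary loop touches $(0,\infty)$. If $K$ is a hull bounded by a compact interval of $(-\infty,0)$ and a smooth cross-cut, then
\[
\E\,\#\{\text{boundary loops that meet }K\}=-\frac{\sqrt3}{8\pi}\log\Phi_K'(0).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Lattice loops at positive distance from $\partial D$ are the same in $D$ as in the whole plane, whatever the boundary colours. With the conformal invariance in (S1), this gives (i).

For (ii) we work in $D$, in a coupling where the convergence in (S2) is almost sure. By (E3), the limiting loops avoid $A$. Also by (E3), with probability tending to one, a loop of diameter greater than a given $\varepsilon$ touches $Y$ exactly when the cluster approximating it does.

Put $K'=\psi^{-1}(K)$. Choose admissible polygons $P_-$ and $P_+$ such that $D\setminus P_-$ is at positive distance from $D\setminus K'$, and $P_+$ is at positive distance from $K'$. The limit of a cluster counted by $X^\delta(P_-)$ is a boundary loop meeting $K'$. A boundary loop meeting $K'$ is approximated by a cluster counted by $X^\delta(P_+)$. All these clusters have diameter bounded below, so the counts are uniformly integrable by (E1). The expectation in (ii) therefore lies between $\lim\E X^\delta(P_-)$ and $\lim\E X^\delta(P_+)$.

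Finally let $P_\pm$ tend to $D\setminus K'$ in the Carath\'eodory sense, keeping them equal to $D$ in a fixed neighbourhood of $\overline Y$. By Schwarz reflection, $\Phi_{P_\pm}'(0)\to\Phi_K'(0)$. Lemma \ref{lem:arch} concludes the proof.
\end{proof}

\subsubsection*{Step 3: cancellation of the drifts}

Let $K=\{z\in\overline\HH:|z+3|\le1\}$. Let $(K_t)$ be the hulls of $\gamma$, driven by $W_t=\sqrt6B_t$, and let $h_t$ be as in \eqref{eq:schw}. Let $\tau$ be the first time that $|\gamma|=1$; note that $\tau\le1/2$. Let $\mathcal B$ be the set of loops of diameter at least $1$ that meet $K$.

For a loop in $\HH$, membership of $\mathcal B$ depends only on the filling. So does containment in a simply connected subdomain of $\HH$. A boundary loop that meets $K$ is automatically in $\mathcal B$. By Lemma \ref{lem:two} and \eqref{eq:werner},
\begin{equation}\label{eq:before}
\E\,\#(\cL\cap\mathcal B)=\lambda\,\mu(\ell\in\mathcal B,\ \ell\subset\HH)-\frac{\sqrt3}{8\pi}\log h_0'(0).
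\end{equation}
This is finite, because the Brownian loops in $\HH$ that join $K$ to distance $R$ have mass $O(R^{-2})$.

Now condition on $\gamma[0,\tau]$. The components of $\HH\setminus\gamma$ inside $K_\tau$ contain no loop that meets $K$. By (S2) and the conformal Markov property of $\mathrm{SLE}_6$, the map $g_\tau-W_\tau$ sends the loops in the other components to a copy of $\cL$. The boundary loops of this copy come from loops that touch $K_\tau\cup[0,\infty)$, a set at distance at least $1$ from $K$. So again they lie in $\mathcal B$ as soon as they meet $K$. Apply Lemma \ref{lem:two} to the hull $g_\tau(K)-W_\tau$, and use the conformal invariance of $\mu$. This gives
\begin{equation}\label{eq:after}
\E\,\#(\cL\cap\mathcal B)=\E\Big[\lambda\,\mu(\ell\in\mathcal B,\ \ell\subset\HH\setminus K_\tau)-\frac{\sqrt3}{8\pi}\log h_\tau'(W_\tau)\Big].
\end{equation}
Every loop that meets both $K$ and $K_\tau$ lies in $\mathcal B$. Put
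\[
\Sigma:=-\E\int_0^\tau\mathsf Sh_t(W_t)\,dt ,
\]
which belongs to $(0,\infty)$ by \eqref{eq:schw}. Subtracting \eqref{eq:after} from \eqref{eq:before} and using \eqref{eq:schw}, we obtain
\begin{equation}\label{eq:balance}
\frac\lambda3\,\Sigma+\frac{\sqrt3}{8\pi}\,\E\big[\log h_\tau'(W_\tau)-\log h_0'(0)\big]=0 .
\end{equation}

It remains to compute the last expectation. By \eqref{eq:dh} and It\^o's formula with $d\langle W\rangle_t=6\,dt$, and with all derivatives taken at $W_t$,
\begin{align*}
d\log h_t'&=\frac{h_t''}{h_t'}\,dW_t+\Big[\frac12\Big(\frac{h_t''}{h_t'}\Big)^2-\frac43\frac{h_t'''}{h_t'}+3\frac{h_t'''}{h_t'}-3\Big(\frac{h_t''}{h_t'}\Big)^2\Big]dt\\
&=\frac{h_t''}{h_t'}\,dW_t+\frac53\,\mathsf Sh_t\,dt .
\end{align*}
For $t\le\tau$ the hull $K_t$ stays in the closed unit disc, so the distance from $W_t$ to $g_t(K)$ is bounded below by a deterministic constant. By reflection, $h_t$ is univalent in a disc of that radius around $W_t$. The Koebe distortion theorem then bounds $h_t''/h_t'$, and the stochastic integral has mean zero. Hence the expectation in \eqref{eq:balance} equals $-\frac53\Sigma$. Dividing by $\Sigma/3$ gives
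\[
\lambda=5\cdot\frac{\sqrt3}{8\pi}.
\]
This proves Theorem \ref{T:const}, and completes the proofs of Theorems \ref{T:corner} and \ref{T:cyl}. \qed

\appendix
\section{The scaling limit on the cylinder}\label{app}

The convergence in (S1) is stated in the literature for the plane and for simply connected domains. We deduce the version for the cylinder by gluing.

For a piecewise smooth Jordan domain $U$, let $\cL_U$ be the loop ensemble of (S1). Let $\omega_U$ be the scaling limit, in the sense of Schramm and Smirnov \cite{SS}, of the set of crossed quads in $U$. We use three published facts.

\begin{itemize}
\item[(G1)] Loops and crossed quads converge jointly. The law of $(\cL_U,\omega_U)$ is conformally invariant, and each component is a.s.\ a measurable function of the other; see \cite{CN06}, \cite[Section 2.3]{GPS} and \cite[Section 6]{HS}.
\item[(G2)] If a smooth cross-cut divides $V$ into $U$ and $U'$, then $\omega_V$ is a.s.\ a measurable function of its restrictions $\omega_U$ and $\omega_{U'}$ \cite{SS}.
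\item[(G3)] The points visited more than once by the loops of $\cL_U$ form a set of dimension less than $1$, since the four-arm exponent is $5/4$ \cite{SW}.
\end{itemize}

\begin{prop}\label{P:cyl}
As $L\to\infty$, the interface loops on $\C/\Z$ converge in law, locally, to the preimage of the full-plane loop ensemble under $\varphi(z)=e^{-2\pi iz}$.
\end{prop}

\begin{proof}
The loop ensembles are tight by RSW and \cite{AB}. Fix $R$, and let $Z$ be the part $|\operatorname{Im}z|<R$ of the cylinder. Cut $Z$ along vertical lines into three equal rectangles $U_i$, $i\in\Z/3\Z$. Let $V_i$ be the open rectangle formed by $U_i$ and $U_{i+1}$. The $V_i$ are simply connected and cover $Z$.

Take a joint subsequential limit of the loops on the cylinder, the loops in each $V_i$, and the crossed quads in each $V_i$. The $\omega_{U_i}$ are independent. By (G1) and (G2), each $\cL_{V_i}$ is a function of $(\omega_{U_i},\omega_{U_{i+1}})$. Do the same for planar percolation and the sectors $\varphi(U_i)$ and $\varphi(V_i)$ of the annulus $\varphi(Z)$. By conformal invariance in $V_i$, the laws of the $\omega_{U_i}$ and the functions just described correspond under $\varphi$. Hence so do the joint laws of the two triples $(\cL_{V_i})_i$ and $(\cL_{\varphi(V_i)})_i$.

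It remains to check that the triple determines the loops contained in $Z$, by a rule that is the same in the cylinder and in the annulus. A non-constant path inside $V_i$ is a piece of a loop of the global ensemble if and only if it is a piece of a loop of $\cL_{V_i}$. This holds on the lattice and passes to the limit. Call such paths \emph{traced}.

By (G3), every traced path contains a point that is visited only once. It therefore determines the loop it belongs to and its position along that loop. Consequently, two traced paths that overlap in a non-constant piece follow one another along the same loop. So the loops contained in $Z$ are exactly the closed curves in $Z$, other than multiple covers, all of whose sufficiently short pieces are traced. This rule commutes with $\varphi$. Since $R$ is arbitrary, every subsequential limit has the stated law.
\end{proof}

\end{document}
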